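\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\dif{{\mathord{{\rm d}}}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\mE{{\mathbb E}}
\def\mH{{\mathbb H}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\mZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Multi-dimensional stochastic Burgers equations]
{Blow-up and Smooth Solutions of Multi-dimensional Stochastic Burgers Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The viscous Burgers equation has global smooth solutions in every dimension, by the
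maximum principle. We show that a smooth, local, linear multiplicative noise can destroy
this property in every dimension $d\geq2$. For any viscosity and any noise intensity,
one Brownian motion makes solutions with large constant initial data blow up in finite
time, with probability close to one. For the corresponding noises of growth $|u|^\theta$,
the threshold for these data is $\theta=3/4$. We also obtain global smooth solutions, in
all dimensions and for all smooth data, for noises of order $\theta<2/3$, and for noises
of linear growth when a Ginzburg--Landau damping is present.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider, on the torus $\mT^d=(\mR/2\pi\mZ)^d$, the $\mR^d$-valued equation
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
\dif u&=\big[\nu\Delta u-(u\cdot\nabla)u+c_1u-c_2|u|^2u\big]\dif t
+\sum_j\sigma_j(x,u)\,\dif W^j(t),\\
u(0)&=u_0,
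\end{aligned}
\right.
\end{equation}
where $\nu>0$, $c_1\in\mR$, $c_2\geq0$, the $W^j$ are independent Brownian motions and the
$\sigma_j$ are smooth. For $c_1=c_2=0$ this is the stochastic Burgers equation, and for
$c_2>0$ it is the stochastic Burgers and Ginzburg--Landau equation.

X.~Zhang \cite{Zh} asked whether such an equation has a smooth solution when all its data
are smooth. He proved that it does on the real line, for Lipschitz noise and with or without
damping, and pointed out that his energy method should not be expected to reach high
dimensions. Indeed, for $d\geq2$ there is no energy estimate, since
$\int u\cdot(u\cdot\nabla)u=-\frac12\int|u|^2\,{\rm div}\,u$ need not vanish.

Without noise, the maximum principle replaces the energy estimate and gives global smooth
solutions in any dimension (cf. \cite{KL,PR}). Brze\'zniak, Goldys and Neklyudov \cite{BGN}
obtained global solutions for additive noise. Dong, Guo, Wu and Zhou \cite{DGWZ} treated
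scalar linear noise in three dimensions, with a constant coefficient or under an
orthogonality condition, by transforming the noise away. These results leave open whether
global smoothness survives a general smooth Lipschitz noise. One might expect so, because
such a noise is of order zero and cannot make an ordinary differential equation explode.
The explosion of the stochastic heat equation in \cite{Mu}, for instance, needs a
superlinear coefficient.

Our main result is that the answer is negative for every $d\geq2$. For any $\nu,\lambda>0$,
the solution of
\begin{equation}\label{Ex}
\dif u=\big[\nu\Delta u-(u\cdot\nabla)u\big]\dif t
+\lambda\begin{pmatrix}0&\sin x_1\\0&\cos x_1\end{pmatrix}u\,\dif W(t),
\qquad u_0\equiv\begin{pmatrix}0\\M\end{pmatrix},
\end{equation}
on $\mT^2$ blows up before time $C\lambda^{-4/3}M^{-1/3}$, with probability tending to one as
$M\to\infty$. If $\lambda u_2$ is replaced by an increasing Lipschitz function $s(u_2)$,
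blow-up still occurs as soon as $\int^\infty s^{-4/3}<\infty$ (Theorem \ref{main}). We know of
no earlier example of blow-up for the viscous Burgers equation with a smooth Lipschitz
noise of the form in \eqref{Eq}. Three positive results delimit the phenomenon.
\begin{enumerate}[(i)]
\item For $s(r)=\lambda(1+r^2)^{\theta/2}$ the exponent $3/4$ is sharp: if $\theta<3/4$, the
same initial data give global smooth solutions (Theorem \ref{sharp}).
\item For any noise of order $\theta<2/3$, the stochastic Burgers equation has global smooth
solutions for all smooth data in every dimension (Theorem \ref{slow}).
\item If $c_2>0$, this is true for any smooth noise of linear growth (Theorem \ref{GL}).
\end{enumerate}

The mechanism in \eqref{Ex} is that shocks rectify the noise. A positive increment of $W$
raises $u_2$ near $x_1=0$ and lowers it near $x_1=\pi$. It also drives the fluid from $0$ to
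$\pi$, so that the raised values spread and the lowered ones disappear in a shock. A negative
increment exchanges the roles of $0$ and $\pi$, and again the raised values spread. If the
noise has amplitude $s$, one such cycle takes a time $s^{-2/3}$ and raises $u_2$ by $s^{2/3}$.
Thus $u_2$ should grow like a solution of $\dot m=s(m)^{4/3}$.

To prove this, we add to $u_2$ a primitive of $u_1$. The sum solves a parabolic equation with a
nonnegative source, in which the noise cancels to leading order. The remainder is small as
long as $u_2$ is nearly constant in space, and we show that the flow keeps it so. Several
tools are borrowed. Estimates of the total variation by It\^o's formula are familiar for
stochastic balance laws \cite{CDK}. Oleinik's one-sided estimate \cite{Ol} was used uniformly
in the viscosity for white forcing in \cite{Bo}. The use of a special piece of the noise path
to drive characteristics into a shock comes from \cite{EKMS}. In (ii) we transport test
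functions along stochastic characteristics, in the spirit of \cite{LPS}.

The solutions that blow up depend only on $x_1$, and we do not prove stability under
perturbations depending on the other variables. For unrestricted data, our results place the
critical order of the noise in $[2/3,3/4]$ but do not determine it.

Section 2 contains the local theory and the statement of the main theorem, which is proved in
Section 3. Sections 4, 5 and 6 treat (i), (ii) and (iii) respectively.

\textsc{Convention}: We write $C$ and $C_p$ for positive constants whose values may differ at
each occurrence. A constant is called absolute if it depends on none of the data.

\section{General Settings and Main Result}

Let $\mH^k$ be the $L^2$-Sobolev space of order $k$ on $\mT^d$, with norm $\|\cdot\|_k$ and inner
product $\<\cdot,\cdot\>_k$, and let $\mH^\infty:=\cap_k\mH^k$. The supremum norm is
$\|\cdot\|_\infty$. The Brownian motions are defined on a filtered probability space
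$(\Omega,\cF,(\cF_t),\mP)$ satisfying the usual conditions, and stochastic integrals are in
It\^o's sense. We always assume:

\medskip
\noindent{\bf (H)} The map $\sigma=(\sigma_j):\mT^d\times\mR^d\to l^2(\mR^d)$ is smooth, each of
its derivatives grows at most polynomially in $u$, and $\|\sigma(x,u)\|_{l^2}\leq C(1+|u|)$.

\begin{proposition}\label{local}
For $u_0\in\mH^\infty$ there are a stopping time $T^*>0$ and a unique adapted solution
$u\in C([0,T^*);\mH^\infty)$ of \eqref{Eq} such that $\sup_{t<T^*}\|u(t)\|_\infty=\infty$ a.s. on
$\{T^*<\infty\}$. For each integer $k>d/2$ and each $p\geq1$ there are $q,C\geq1$ such that,
for all $T,L>0$ and all stopping times $\vartheta\leq T\wedge T^*$,
\begin{equation}\label{tail}
\mP\Big(\sup_{t<\vartheta}\|u(t)\|_k>L\Big)\leq\frac{C}{L^{2p}}
\Big(1+T+\|u_0\|_k^{2p}+\mE\int_0^\vartheta\!\!\int_{\mT^d}|u|^q\,\dif x\,\dif t\Big).
\end{equation}
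\end{proposition}

\begin{proof}
Put $D(u):=-(u\cdot\nabla)u+c_1u-c_2|u|^2u$. For $k>d/2$, the maps $D:\mH^k\to\mH^{k-1}$ and
$\sigma:\mH^k\to l^2(\mH^k)$ are Lipschitz on bounded sets. After truncating in the
$\mH^k$-norm, the variational theory \cite{KR} gives a unique solution up to the explosion
time $T_k$ of that norm. Moser's inequalities (cf. \cite[Ch. 13, \S3]{Ta}) give
$$
\|D(u)\|_{k-1}+\|\sigma(\cdot,u)\|_k\leq C(1+\|u\|_\infty)^{a}(1+\|u\|_k)
$$
for some $a$. We interpolate $\|u\|_k$ between $\|u\|_{k+1}$ and $\|u\|_0$, and then use the
Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_\infty\leq C\|u\|_k^{\alpha}\|u\|_{L^r}^{1-\alpha},\qquad
\alpha=\alpha(r)\to0\ \mbox{ as }r\to\infty.
\end{equation}
For suitable $a',a''$ and $r$ this yields
\begin{align*}
2\<u,\nu\Delta u+D(u)\>_k+2p\|\sigma(\cdot,u)\|_k^2
&\leq-\tfrac\nu2\|u\|_{k+1}^2+C(1+\|u\|_\infty)^{a'}\\
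&\leq-\tfrac\nu4\|u\|_{k}^2+C(1+\|u\|_{L^r})^{a''}.
\end{align*}
By It\^o's formula and Young's inequality, the drift of $(1+\|u\|_k^2)^p$ is therefore at most
$C(1+\int|u|^q\dif x)$ for some $q$. Stopping when $\|u\|_k\geq L$ proves \eqref{tail} for
$\vartheta\leq T\wedge T_k$. In particular $\|u\|_k$ cannot explode while $\|u\|_\infty$ stays
bounded. Hence every $T_k$ equals the explosion time $T^*$ of $\|u\|_\infty$.
\end{proof}

It follows from \eqref{tail} that if
\begin{equation}\label{crit}
\mE\int_0^{T\wedge T^*}\!\!\int_{\mT^d}|u|^q\,\dif x\,\dif t<\infty\quad\mbox{for all }q\geq1,\ T>0,
\end{equation}
then
\begin{equation}\label{glob}
T^*=\infty\ \mbox{ a.s.}\quad\mbox{and}\quad
\mE\Big(\sup_{t\leq T}\|u(t)\|_k^p\Big)<\infty\quad\mbox{for all }k,p,T.
\end{equation}

Now let $d\geq2$ and let $e_1,\dots,e_d$ be the standard basis. We take a single Brownian
motion $W$, with coefficient
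\begin{equation}\label{noise}
\sigma(x,u)=s(u_2)\,(\sin x_1\,e_1+\cos x_1\,e_2),
\end{equation}
and impose the following condition.

\medskip
\noindent{\bf (S)} The function $s:\mR\to\mR$ is smooth, its derivatives grow at most
polynomially, and $\Lambda:=\sup|s'|<\infty$. Near $+\infty$ it is positive and nondecreasing,
and
$$
I(M):=\int_M^\infty s(r)^{-4/3}\,\dif r<\infty\quad\mbox{for large }M.
$$

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $d\geq2$, $\nu>0$, $c_1=c_2=0$, and let $\sigma$ be given by \eqref{noise} with $s$
satisfying {\bf (S)}. There are an absolute constant $C_*$ and, for each $p\geq1$, a constant
$C_p$ with the following property. For all sufficiently large $M$, the solution of \eqref{Eq}
with $u_0\equiv Me_2$ satisfies
$$
T^*\leq C_*I(M)\qquad\mbox{and}\qquad\lim_{t\uparrow T^*}\ \min_{x\in\mT^d}u_2(t,x)=+\infty
$$
on an event of probability at least $1-C_pM^{-p}$. On this event,
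$u_2\geq\frac12\max(M,|u|)$ throughout $[0,T^*)\times\mT^d$.
\end{theorem}

\begin{remark}
The choice $s(r)=\lambda r$ gives \eqref{Ex}. Condition {\bf (S)} also holds for
$s(r)=\lambda(1+r^2)^{\theta/2}$ with $3/4<\theta\leq1$. Since the solution does not depend on
$x_2$, the field $u-Me_2$ solves the same equation with $s(M+\cdot)$ in place of $s$. So an
affine noise can also produce blow-up from rest.
\end{remark}

\begin{remark}
If $\dif W$ is replaced by $\dot h(t)\dif t$ with $h\in C^1$, the maximum principle gives
$\frac{\dif}{\dif t}\|u\|_\infty\leq C|\dot h|(1+\|u\|_\infty)$, and all solutions are global.
The blow-up is thus due to the roughness of the noise in time.
\end{remark}

\section{Proof of Main Theorem}

\subsection{The rescaled equations}
Write $y=x_1$. The equation is invariant under translations of $x_2,\dots,x_d$ and under the
reflection $(x_1,u_1)\mapsto(-x_1,-u_1)$. By uniqueness, the form
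\begin{equation}\label{planar}
u=v(t,y)e_1+w(t,y)e_2,\qquad v\mbox{ odd in }y,\quad w\mbox{ even in }y,
\end{equation}
is preserved, and \eqref{Eq} becomes
\begin{equation}\label{vw}
\begin{aligned}
\dif v&=(\nu v_{yy}-vv_y)\dif t+s(w)\sin y\,\dif W,\\
\dif w&=(\nu w_{yy}-vw_y)\dif t+s(w)\cos y\,\dif W.
\end{aligned}
\end{equation}

For a function $f$ on $\mT$, let $\<f\>$ be its mean and $[f]:=\int_\mT|f_y|\dif y$ its total
variation. An odd $f$ vanishes at $0$ and $\pi$ and satisfies $\|f\|_\infty\leq[f]/2$. We denote
its primitive of mean zero by $\p^{-1}f$. The central quantity is the even function
$$
z:=w+\p^{-1}v.
$$
Since $\p^{-1}(vv_y)=\frac12(v^2-\<v^2\>)$ and $z_y=w_y+v$, we have
\begin{equation}\label{z}
\dif z=\Big(\nu z_{yy}-vz_y+\frac{v^2+\<v^2\>}2\Big)\dif t
+\big(s(w)\cos y+\p^{-1}(s(w)\sin y)\big)\dif W.
\end{equation}
The source is nonnegative. As $\p^{-1}\sin=-\cos$, the noise vanishes whenever $w$ is constant
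in $y$.

Let $\bar t<T^*$ be a stopping time and $m$ an $\cF_{\bar t}$-measurable level. Until the end
of Proposition \ref{block}, we condition on $\cF_{\bar t}$ and assume that $s(m)$ is large, in
terms of $\nu$ and $\Lambda$ only. Set
$$
\delta:=s(m)^{2/3},\qquad\eps:=\nu/\delta,\qquad K:=\delta^{1/40},\qquad\mu:=K^{-10}.
$$
We use the time $\tau=\delta(t-\bar t)$, the Brownian motion
$B(\tau)=\sqrt\delta\,(W(t)-W(\bar t))$, and the unknowns
$$
V:=\frac v\delta,\qquad X:=\frac{w-m}\delta,\qquad Z:=\frac{z-m}\delta=X+\p^{-1}V.
$$
With $\cL:=\eps\p_y^2-V\p_y$ and $r:=s(m+\delta X)/s(m)$, equations \eqref{vw} and \eqref{z} read
\begin{equation}\label{resc}
\begin{aligned}
\dif V&=\cL V\,\dif\tau+r\sin y\,\dif B,\\
\dif X&=\cL X\,\dif\tau+r\cos y\,\dif B,\\
\dif Z&=(\cL Z+F)\,\dif\tau+g_2\,\dif B,
\end{aligned}
\end{equation}
where
$$
F:=\tfrac12(V^2+\<V^2\>),\qquad g_1:=(r-1)\sin y,\qquad g_2:=(r-1)\cos y+\p^{-1}g_1.
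$$
Because $\delta/s(m)=\mu^2$,
\begin{equation}\label{r}
|r-1|\leq\Lambda\mu^2|X|,\qquad|r_y|\leq\Lambda\mu^2|X_y|.
\end{equation}

\subsection{Estimates uniform in the viscosity}
We first study one \emph{step}, that is, a $\tau$-interval of length $2$, which we take to be
$[0,2]$. We assume that
\begin{equation}\label{start}
[V(0)]\leq K^2,\qquad\|Z(0)\|_\infty+[Z(0)]\leq K^9.
\end{equation}
Then $\|X(0)\|_\infty+[X(0)]\leq2K^9$. The stopping time
$$
\vartheta:=2\wedge\inf\{\tau:\|V(\tau)\|_\infty+\|X(\tau)\|_\infty\geq K^{10}\}
$$
comes strictly before blow-up. On $[0,\vartheta]$ we define $R_1,R_2$ and $Z^0$ by the linear
equations
\begin{gather*}
\dif R_i=\cL R_i\,\dif\tau+g_i\,\dif B,\quad R_i(0)=0,\qquad i=1,2,\\
\p_\tau Z^0=\cL Z^0,\quad Z^0(0)=Z(0).
\end{gather*}
These functions are adapted and smooth in $y$. The function $R_1$ is odd, and $R_2,Z^0$ are
even. The derivative $q=Z^0_y$ solves
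\begin{equation}\label{FP}
\p_\tau q=\eps q_{yy}-(Vq)_y.
\end{equation}
This equation does not increase $L^1$-norms, so $[Z^0]$ is nonincreasing.

\begin{lemma}\label{BV}
There is an event $\cG$, determined by time $2$, with $\mP(\cG^c)\leq C_pK^{-p}$ for all $p$, on
which $\vartheta=2$, $\sup_{\tau\leq2}[R_1]\leq1$, and
\begin{align}
\|Z(2)\|_\infty&\leq\|Z(0)\|_\infty+3K^6,\label{Z1}\\
[Z(2)]&\leq[Z^0(2)]+3K^6,\label{Z2}\\
\min Z(2)&\geq\min Z(0)+\frac12\int_0^2\<V^2\>\dif\tau-K^{-3}.\label{Z3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{r}, on $[0,\vartheta]$ we have $|g_i|\leq C\mu$ and $|\p_yg_i|\leq C\mu(1+\mu|X_y|)$. Put
$$
P:=\p_y\big(V,\ \mu X,\ R_1/\mu,\ R_2/\mu\big),\qquad\Psi:=\sqrt{1+|P|^2}.
$$
Differentiating the equations gives
$$
\dif P=\big(\eps P_{yy}-(VP)_y\big)\dif\tau+\Gamma\,\dif B,\qquad|\Gamma|\leq C\Psi.
$$
As a function of $P$, $\Psi$ is convex, its Hessian is at most $1/\Psi$, and
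$P\cdot\nabla_P\Psi=\Psi-1/\Psi$. By It\^o's formula, the drift of $\Psi$ is at most
$$
\eps\Psi_{yy}-(V\Psi)_y+\frac{V_y}\Psi+\frac{|\Gamma|^2}{2\Psi}.
$$
Since $|V_y|\leq\Psi$, the process $N:=\int_\mT\Psi\dif y$ has drift at most $CN$ and diffusion
coefficient at most $CN$ in modulus. Moreover $N(0)\leq2K^2$. The inequalities of
Burkholder--Davis--Gundy and Gronwall give $\mE\sup_{\tau\leq\vartheta}N^p\leq C_pK^{2p}$. Hence
$$
\cG:=\Big\{\sup_{\tau\leq\vartheta}N\leq K^3,\quad\sup_{\tau\leq2}|B|\leq K,\quad
\sup_{\tau\leq\vartheta}\Big|\int_0^\tau\<g_2\>\dif B\Big|\leq\mu K\Big\}
$$
has the required probability.

On $\cG$ and for $\tau\leq\vartheta$, we have $\|V\|_\infty\leq[V]\leq K^3$ and $[R_i]\leq K^{-7}$.
From $\dif\<R_2\>=-\<V\p_yR_2\>\dif\tau+\<g_2\>\dif B$ we get
$$
\|R_2\|_\infty\leq2K^{-4}+K^{-9}+K^{-7}\leq K^{-3}.
$$
The function $\tilde Z:=Z-R_2$ solves $\p_\tau\tilde Z=\cL\tilde Z+F$ pathwise, with
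$$
\tfrac12\<V^2\>\leq F\leq K^6,\qquad[F]\leq K^6.
$$
The maximum principle gives $\|Z(\tau)\|_\infty\leq\|Z(0)\|_\infty+3K^6$. Therefore
$\|V\|_\infty+\|X\|_\infty\leq2K^9$ on $[0,\vartheta]$, which forces $\vartheta=2$ and proves
\eqref{Z1}. The minimum principle gives \eqref{Z3}. Finally, $(\tilde Z-Z^0)_y$ solves \eqref{FP}
with source $F_y$ and zero initial value. So $[\tilde Z(2)-Z^0(2)]\leq2K^6$, and \eqref{Z2} follows.
\end{proof}

Next we show that $V$ forgets the size of its initial value. We use an integrated form of
Oleinik's estimate, because $\p_yR_1$ is small only in $L^1$.

\begin{lemma}\label{Olein}
There is an absolute constant $C$ such that, on $\cG$,
$$
[V(\tau)]\leq C\Big(\frac1\tau+\sup_{[0,\tau]}|B|\Big),\qquad0<\tau\leq2.
$$
\end{lemma}

\begin{proof}
Fix $\bar\tau\leq2$, put $b:=1+\sup_{[0,\bar\tau]}|B|$, and work on $(0,\bar\tau]$. The function
$Y:=V-R_1-B\sin y$ solves $\p_\tau Y=\cL Y-B(\eps\sin y+V\cos y)$. Hence
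$$
\p_\tau Y_y=\eps Y_{yyy}-(VY_y)_y-B(\eps\cos y+V_y\cos y-V\sin y).
$$
Set $\zeta(\tau):=100b+10/\tau$ and $n(\tau):=\int_\mT(Y_y-\zeta)_+\dif y$. As $\eps\leq1$,
$$
n'\leq\int_{\{Y_y>\zeta\}}\Big(-\zeta'-(\zeta+B\cos y)V_y+b(1+\|V\|_\infty)\Big)\dif y.
$$
Now $V_y=Y_y+B\cos y+\p_yR_1$ and $[R_1]\leq1$. This gives
\begin{equation}\label{Vn}
\|V\|_\infty\leq\tfrac12[V]=\int_\mT(V_y)_+\dif y\leq n+10\zeta,
\end{equation}
and, on the set $\{Y_y>\zeta\}$,
$$
(\zeta+B\cos y)V_y\geq\frac\zeta2(Y_y-\zeta)+\frac{\zeta^2}4-2\zeta|\p_yR_1|.
$$
Consequently,
$$
n'\leq-\frac\zeta2n+2\zeta+2\pi bn+|\{Y_y>\zeta\}|\Big(-\zeta'-\frac{\zeta^2}4+11b\zeta\Big).
$$
Since $-\zeta'\leq\zeta^2/10$ and $b\leq\zeta/100$, the last bracket is negative, and
$n'\leq\zeta(2-n/4)$. But $n=0$ for small $\tau$, because $Y_y$ is bounded along each path. Hence
$n\leq8$, and \eqref{Vn} concludes the proof.
\end{proof}

\subsection{Gain and mixing}
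We now show that, with a probability bounded from below, a step raises $\min Z$ and removes a
fixed fraction of the total variation of $Z^0$.

\begin{lemma}\label{mix}
There are absolute constants $p_0,c_0\in(0,1)$ and an event $\cE$, determined by time $2$, with
$\mP(\cE)=p_0$, such that on $\cG\cap\cE$
$$
\frac12\int_0^2\<V^2\>\dif\tau\geq c_0,\qquad[Z^0(2)]\leq(1-c_0)[Z(0)].
$$
\end{lemma}

\begin{proof}
Let $\iota=-1$ if $\vartheta>1$ and the interval $(0,\pi/2)$ carries more than half of
$\int_0^\pi|Z^0_y(1)|\dif y$, and let $\iota=1$ otherwise. For absolute constants $a>0$,
$\varrho\in(0,1/2)$ and $\tau_0\in(0,1)$ to be chosen, define
$$
\cE:=\Big\{\sup_{[0,1]}|B|\leq1,\quad
\sup_{\tau\leq\tau_0}|B(1+\tau)-B(1)-\iota a\tau|\leq\varrho\Big\}.
$$
The sign $\iota$ is known at time $1$, so $\mP(\cE)$ is a positive absolute constant.

The argument below uses only \eqref{FP} and the equation
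$\dif(V-R_1)=\cL(V-R_1)\dif\tau+\sin y\,\dif B$. Both are preserved when we replace $y$ by $\pi-y$
and change the signs of $V,R_1$ and $B$. We may thus assume $\iota=1$. Fix a path in $\cG\cap\cE$
and move the origin of time to $1$. By Lemma \ref{Olein}, $\|V(0)\|_\infty\leq C_0$ for an absolute
constant $C_0$.

Let $e(\tau):=B(\tau)-B(0)-a\tau$ and $U:=V-R_1-e(\tau)\sin y$. On $[0,\tau_0]$ we have
$|U-V|\leq1$ and
$$
\p_\tau U-\cL U=a\sin y-e(\tau)(\eps\sin y+V\cos y).
$$
By the maximum principle and Gronwall's inequality, $\|V\|_\infty$ is bounded there in terms of
$a$ and $C_0$. Once $a$ is fixed, we choose $\varrho$ so small that the last term has modulus at
most $1$. Then
\begin{equation}\label{super}
\p_\tau U-\cL U\geq a\sin y-1\geq-1\quad\mbox{on }[0,\tau_0]\times[0,\pi].
\end{equation}
Since $U$ vanishes at $0$ and $\pi$, on this rectangle
\begin{equation}\label{low}
U>-D,\qquad V>-D-1,\qquad\mbox{where }D:=C_0+3.
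\end{equation}
We now fix
$$
\tau_0:=\frac\pi{8(D+1)},\quad\tau_1:=\frac{\tau_0}4,\quad\gamma:=\frac\pi{\tau_1},\quad
c:=\gamma+3,\quad A:=c+D+1.
$$

\emph{The velocity becomes large at $\pi/4$.} Choose a smooth function $\phi(\tau,y)$ which
equals $-D$ for $\tau=0$ and for $y\notin[\pi/8,\pi/2]$, and which satisfies
$\phi(\tau,\pi/4)=c+A$ for $\tau\geq\tau_1$. By \eqref{low}, a first contact of $U$ with $\phi$ in
the rectangle can occur only for $\tau>0$ and $y\in[\pi/8,\pi/2]$. At such a point
$|V|\leq|\phi|+1$, and so
$$
\p_\tau U-\cL U\leq|\p_\tau\phi|+|\phi_{yy}|+(|\phi|+1)|\phi_y|.
$$
We fix $a$ so large that this contradicts \eqref{super}. Thus
\begin{equation}\label{left}
U(\tau,\pi/4)>c+A,\qquad\tau_1\leq\tau\leq\tau_0.
\end{equation}

\emph{A shock reaches $\pi$.} Let $f(\xi):=c+A\tanh(A(\xi-\xi_0)/2)$, where $\xi_0>0$ is chosen so
that $f(0)=-D$. Then $f'>0$ and $f''=(c-f)f'$. On $[\tau_1,\tau_0]\times[\pi/4,\pi]$ put
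$$
\psi(\tau,y):=f\Big(\frac{y_*(\tau)-y}\eps\Big)-2\tau,\qquad
y_*(\tau):=\min\Big(\pi,\ \frac\pi4+\gamma(\tau-\tau_1)\Big).
$$
By \eqref{low} and \eqref{left}, $U>\psi$ on the parabolic boundary. At a first contact we would
have $V\geq\psi-1\geq f-3$. Taking the time derivative from the left, this gives
$$
\p_\tau U-\cL U\leq\p_\tau\psi-\cL\psi\leq\frac{(\gamma+3-f)f'-f''}\eps-2=-2,
$$
contrary to \eqref{super}. Hence $U>\psi$. Since $y_*=\pi$ for $\tau\geq2\tau_1$, and $f\geq c$ on
$[\xi_0,\infty)$, we obtain
\begin{equation}\label{fast}
V\geq\gamma\quad\mbox{on }[2\tau_1,\tau_0]\times[\pi/4,\pi-\eps\xi_0].
\end{equation}
As $\eps$ is small, this proves the first assertion.

\emph{The shock absorbs total variation.} The odd function $q=Z^0_y$ solves \eqref{FP} on
$(0,\pi)$ with zero boundary values. This is the forward equation of the diffusion
$$
\dif\eta=V(\tau,\eta)\dif\tau+\sqrt{2\eps}\,\dif\beta
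$$
killed at $0$ and $\pi$, where $\beta$ is an auxiliary Brownian motion and $V$ is frozen. If
$\kappa(y)$ denotes the probability of being killed by time $\tau_0$ when starting from $y$, then
\begin{equation}\label{kill}
\int_0^\pi|q(\tau_0,y)|\dif y\leq\int_0^\pi(1-\kappa(y))|q(0,y)|\dif y.
\end{equation}

Let $y\in[\pi/2,\pi)$. With probability at least $1/2$, we have $\sqrt{2\eps}|\beta|\leq\pi/32$ on
$[0,\tau_0]$. In that case $\eta$ stays above $\pi/4$, by \eqref{low} and the choice of $\tau_0$.
It must also reach $[\pi-\eps\xi_0,\pi]$ by time $3\tau_1$, since otherwise \eqref{fast} would move
it by at least $\gamma\tau_1-\pi/16=15\pi/16$ during $[2\tau_1,3\tau_1]$.

Once there, by \eqref{low}, it is killed within a further time $\eps\leq\tau_1$ if the increment of
$\sqrt{2\eps}\beta$ over that time exceeds $\eps(\xi_0+D+1)$. The probability of this is positive
and independent of $\eps$. By the strong Markov property, $\kappa\geq\kappa_0$ on $[\pi/2,\pi)$ for
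an absolute constant $\kappa_0>0$. This interval carries at least half of $\int_0^\pi|q(0)|\dif y$.
So, by \eqref{kill}, $[Z^0]$ is multiplied by at most $1-\kappa_0/2$. Since $[Z^0]$ is
nonincreasing throughout the step, the second assertion follows.
\end{proof}

\subsection{Iteration}
We combine $J:=\lceil K\rceil$ consecutive steps, all with the same rescaling.

\begin{proposition}\label{block}
There is an absolute constant $c_*>0$ with the following property. Suppose that
\begin{equation}\label{ind}
[V(0)]\leq K^2,\qquad[Z(0)]\leq K^8,\qquad\min Z(0)=0.
\end{equation}
Then, with probability at least $1-C_pK^{-p}$ for every $p$, the solution exists on $[0,2J]$,
satisfies $\|V\|_\infty+\|X\|_\infty\leq K^{10}$ there, and
$$
[V(2J)]\leq K^2,\qquad[Z(2J)]\leq K^8,\qquad c_*J\leq\min Z(2J)\leq K^9.
$$
\end{proposition}

\begin{proof}
Apply the preceding lemmas on $[2j,2j+2]$, $0\leq j<J$, conditionally on the past, and call the
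resulting events $\cG_j$ and $\cE_j$. If $\cG_0,\dots,\cG_{j-1}$ occur, then Lemma \ref{Olein}
gives $[V(2j)]\leq CK\leq K^2$, while \eqref{Z1} and \eqref{Z2} give
$$
\|Z(2j)\|_\infty+[Z(2j)]\leq2K^8+6JK^6\leq K^9.
$$
So \eqref{start} holds for the next step. Hence all the $\cG_j$ occur, except with probability at
most $C_pJK^{-p}$.

After a first failure, we continue to define $\cE_j$ with $\iota=1$. Each $\cE_j$ then has
conditional probability $p_0$ given the past, so these events are independent. By Hoeffding's
inequality, at least $p_0J/2$ of them occur, except with probability at most $e^{-p_0^2J/2}$.
Outside the two exceptional sets, \eqref{Z2}, \eqref{Z3} and Lemma \ref{mix} yield
\begin{gather*}
[Z(2J)]\leq(1-c_0)^{p_0J/2}K^8+3JK^6\leq K^8,\\
\min Z(2J)\geq J(c_0p_0/2-K^{-3})\geq c_0p_0J/4.
\end{gather*}
Since $p$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
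Put $t_0=0$. Given $t_n$, set
$$
m_n:=\min_yz(t_n,y),\quad\delta_n:=s(m_n)^{2/3},\quad K_n:=\delta_n^{1/40},\quad
J_n:=\lceil K_n\rceil,
$$
and $t_{n+1}:=t_n+2J_n/\delta_n$. We apply Proposition \ref{block} with $\bar t=t_n$ and $m=m_n$,
and stop the construction if its conclusion fails. In the original variables, \eqref{ind} says that
\begin{equation}\label{ind2}
[v(t_n)]\leq K_n^2\delta_n,\qquad[z(t_n)]\leq K_n^8\delta_n.
\end{equation}
This is true for $n=0$, with $m_0=M$. If stage $n$ succeeds, then
\begin{equation}\label{gain}
c_*J_n\delta_n\leq m_{n+1}-m_n\leq K_n^9\delta_n.
\end{equation}
In particular $\delta_{n+1}\geq\delta_n$, and so \eqref{ind2} holds for $n+1$.

Monotonicity of $s$ gives $\frac m2s(m)^{-4/3}\leq I(m/2)\to0$, whence $s(m)\geq m^{3/4}$ for large
$m$. By \eqref{gain}, $m_n\geq M+n$, and therefore $K_n\geq(M+n)^{1/80}$. The probability that some
stage fails is at most $\sum_nC_{p'}(M+n)^{-p'/80}$ for every $p'$. Taking $p'=80(p+1)$ bounds it by
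$C_pM^{-p}$.

Suppose that all stages succeed. Then $s(m_{n+1})\leq s(m_n)+\Lambda K_n^9\delta_n\leq2s(m_n)$, and
\eqref{gain} gives
$$
t_{n+1}-t_n\leq\frac2{c_*}\,\frac{m_{n+1}-m_n}{s(m_n)^{4/3}}
\leq C_*\int_{m_n}^{m_{n+1}}s(r)^{-4/3}\dif r.
$$
Thus $t_\infty:=\lim t_n\leq C_*I(M)$. On $[t_n,t_{n+1}]$ we have
$$
|v|+|w-m_n|\leq K_n^{10}\delta_n=s(m_n)^{5/6}\leq Cm_n^{5/6}.
$$
It follows that $w\geq\frac12\max(M,|u|)$ for large $M$, and that $\min_yw\to\infty$ as
$t\uparrow t_\infty$. Hence $T^*=t_\infty$, and the theorem is proved.
\end{proof}

\section{Sharpness of the exponent $3/4$}

\begin{theorem}\label{sharp}
Let $d\geq2$, $c_1=c_2=0$, and let $\sigma$ be given by \eqref{noise} with
$s(r)=\lambda(1+r^2)^{\theta/2}$, where $\lambda>0$ and $0\leq\theta<3/4$. For every smooth $u_0$ of
the form \eqref{planar}, we have $T^*=\infty$ a.s.
\end{theorem}

\begin{proof}
Fix $T>0$ and $\kappa\in(0,1/4)$ with $\theta/3+\kappa<1-\theta$. For large $M$ set
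$$
\vartheta:=T\wedge\inf\{t:\|u(t)\|_\infty\geq M\},\qquad\delta:=M^{2\theta/3},\qquad
h:=(\delta M^\kappa)^{-1}.
$$
It suffices to show that $\sup_{t\leq\vartheta}\|u\|_\infty<M$ with probability tending to one as
$M\to\infty$.

We first bound $v$. Before $\vartheta$ we have $s(w)^2\leq C\delta^3$. Let $p>4$. Since $v$
vanishes at $0$ and $\pi$, It\^o's formula and integration by parts show that the drift of
$$
\int_0^\pi\big((2\pi-y)v_+^p+(\pi+y)v_-^p\big)\dif y
$$
is at most
$$
\int_0^\pi\Big(-\frac p{p+1}|v|^{p+1}+C_p\delta^3|v|^{p-2}\Big)\dif y\leq C_p\delta^{p+1}.
$$
By optional stopping,
$$
\mP\Big(\sup_{t\leq\vartheta}\|v\|_{L^p}>\delta M^{\kappa/2}\Big)\leq C_p\,\delta M^{-p\kappa/2}.
$$
Fix $k>d/2$. By \eqref{tail} there is a $q$, independent of the present $p$, such that
$\sup_{t\leq\vartheta}\|u\|_k\leq M^q$ with probability tending to one. Taking $p$ large and using
\eqref{GN}, we conclude that, with probability tending to one,
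\begin{equation}\label{vbound}
\sup_{t\leq\vartheta}\|v\|_\infty\leq\delta M^\kappa=1/h=o(M).
\end{equation}

We next bound $w$. The function $\ell:=\int_0^w\dif r/s(r)$ solves
$$
\dif\ell=\Big(\nu\ell_{yy}+\nu s'(w)\ell_y^2-v\ell_y-\tfrac12s'(w)\cos^2y\Big)\dif t+\cos y\,\dif W.
$$
Divide $[0,T]$ into intervals of length $h$, and let $\beta(t)$ be the increment of $W$ since the
beginning of the current interval. With probability tending to one,
$|\beta|\leq h^{1/2}M^{\kappa/2}=\delta^{-1/2}\leq1$ on all of $[0,T]$.

Assume this and \eqref{vbound}. On each interval, $f:=\ell-\beta\cos y$ is differentiable in time.
At a spatial maximum of $f$ we have $|\ell_y|\leq|\beta|$ and $\ell_{yy}\leq|\beta|$, so that
$\p_tf\leq C+\delta^{-1/2}/h$. Minima are treated in the same way. Hence $\|\ell\|_\infty$ grows by at
most $C(h+\delta^{-1/2})$ on each interval, and
$$
\sup_{t\leq\vartheta}\|\ell\|_\infty\leq C(1+\delta^{-1/2}/h)\leq CM^{\theta/3+\kappa}=o(M^{1-\theta}).
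$$
This means that $\sup_{t\leq\vartheta}\|w\|_\infty=o(M)$, which together with \eqref{vbound} proves
the theorem.
\end{proof}

\section{Stochastic Burgers equation with slowly growing noise}

In this section the dimension and the initial data are arbitrary. We say that $\sigma$ has
\emph{order} $\theta$ if, for all multi-indices $\alpha,\beta$,
\begin{equation}\label{order}
\|\p_x^\alpha\p_u^\beta\sigma(x,u)\|_{l^2}\leq C_{\alpha\beta}(1+|u|)^{\theta-|\beta|}.
\end{equation}

\begin{theorem}\label{slow}
Let $d\geq1$, $c_1=c_2=0$, and let $\sigma$ have order $\theta\in[0,2/3)$. Then \eqref{glob} holds for
every $u_0\in\mH^\infty$.
\end{theorem}

\begin{remark}
For $d\geq2$ the statement is false for every $\theta\in(3/4,1]$. Indeed, take \eqref{noise} with
$s(r)=(1+r^2)^{\theta/2}$ and multiply it by a smooth cut-off $\chi(u)$. Choose $\chi$ homogeneous of
degree zero for large $|u|$, supported in $\{u_2\geq|u|/4\}$, and equal to one on
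$\{u_2\geq\max(1,|u|/3)\}$. The product has order $\theta$. By uniqueness and the last assertion of
Theorem \ref{main}, the cut-off does not affect the blow-up.
\end{remark}

\begin{proof}[Proof of Theorem \ref{slow}]
Fix $T>0$. By \eqref{crit}, it is enough to show that, for all $p$ and all large
$M\geq2\|u_0\|_\infty$,
\begin{equation}\label{goal}
\mP\Big(\sup_{t<T\wedge T^*}\|u(t)\|_\infty\geq M\Big)\leq C_pM^{-p}.
\end{equation}
For a small $\kappa>0$ put
$$
h:=M^{-\frac{2(1+\theta)}5-\kappa},\qquad R:=Mh,\qquad a:=M^\theta h^{3/2},\qquad\bar a:=aM^\kappa.
$$
Since $\theta<2/3$, we can choose $\kappa$ so that, as $M\to\infty$,
\begin{equation}\label{par}
R\to\infty,\qquad\bar aR=M^{-3\kappa/2}\to0,\qquad
\frac{\bar a}{hR}=M^{\frac{6\theta-4}5+\frac{3\kappa}2}\to0.
\end{equation}
On the interval $[nh,(n+1)h]$, set $U(\tau,x):=hu(nh+h\tau,x)$ for $\tau\in[0,1]$. With rescaled
Brownian motions $B=(B^j)$,
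$$
\dif U=\big(\nu h\Delta U-(U\cdot\nabla)U\big)\dif\tau+S(x,U)\dif B,\qquad
S(x,\eta):=h^{3/2}\sigma(x,\eta/h).
$$

Let $\tilde S:=\chi(|\eta|/R)S$, where $\chi$ is smooth, supported in $[1/8,4]$ and equal to one on
$[1/4,2]$. By \eqref{order}, $\tilde S$ and each of its derivatives are $O(a)$. The characteristic
system
$$
\dif x=\eta\,\dif\tau,\qquad\dif\eta=\tilde S(x,\eta)\,\dif B
$$
generates a flow $\varphi_\tau$ of smooth diffeomorphisms of $\mT^d\times\mR^d$
(cf. \cite[Ch. 4]{Ku}). For $|\eta|>4R$ it coincides with the free flow
$\varphi^0_\tau(x,\eta)=(x+\tau\eta,\eta)$. Applying the inequalities of Burkholder--Davis--Gundy
and Gronwall to the differentiated system, we get
$$
\sup_{x,\eta}\ \mE\sup_{\tau\leq1}|\p^\gamma(\varphi_\tau-\varphi^0_\tau)(x,\eta)|^p\leq C_pa^p,
\qquad|\gamma|\leq3.
$$
By Sobolev's embedding on $O(R^d)$ unit cubes, for $p>2d$ the bound
\begin{equation}\label{flow}
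\sup_{\tau\leq1}\|\varphi_\tau-\varphi^0_\tau\|_{C^2}<\bar a
\end{equation}
fails with probability at most $C_pR^dM^{-\kappa p}$.

We work until this bound is first violated or $\|U\|_\infty$ first reaches $R$. Let
$Y(\tau,x,\eta)$ be the velocity component of $\varphi_\tau^{-1}(x,\eta)$. Then
$\|Y-\eta\|_{C^2}\leq C\bar a$. By \eqref{par}, the function $\Theta:=\frac12|Y|^2$ satisfies
\begin{equation}\label{conv}
\Theta_{\eta\eta}\geq\tfrac12{\rm Id},\qquad|\Theta_{x\eta}|+|\Theta_{xx}|\leq C\bar aR
\qquad\mbox{for }|\eta|\leq R.
\end{equation}
Choose a smooth nondecreasing function $\Phi$ which vanishes on $[0,R^2/18]$ and is the identity on
$[R^2/10,\infty)$, and put
$$
G(\tau,x):=\Phi\big(\Theta(\tau,x,U(\tau,x))\big).
$$

The function $\Phi(\Theta)$ is constant along the characteristics. Hence, in the It\^o--Wentzell
formula for $G$, the stochastic integrals and the second order terms cancel, apart from terms
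containing both $S-\tilde S$ and a derivative of $\Phi(\Theta)$. These vanish as well, because
$S=\tilde S$ for $R/4\leq|\eta|\leq2R$, while $\Phi(\Theta)=0$ near $\{|\eta|\leq R/4\}$. So $G$ is
differentiable in $\tau$, and on $\{G>R^2/10\}$,
\begin{align*}
\p_\tau G+U\cdot\nabla G&=\nu h\,\Theta_\eta\cdot\Delta U\\
&=\nu h\Big(\Delta G-\sum_i\big(\Theta_{\eta\eta}(\p_iU,\p_iU)
+2\Theta_{x_i\eta}\cdot\p_iU+\Theta_{x_ix_i}\big)\Big)\\
&\leq\nu h\Delta G+C\bar aR,
\end{align*}
where we used \eqref{conv} and Young's inequality.

Let $A:=\max(\|U(0)\|_\infty,R/2)$. The maximum principle gives $G\leq A^2/2+C\bar aR$. Therefore
$|Y(\tau,x,U)|\leq A+C\bar a$, and $\|U(\tau)\|_\infty\leq A+C\bar a$.

Thus $\max(h\|u\|_\infty,R/2)$, which starts at $R/2$, grows by at most $C\bar a$ on each interval
where \eqref{flow} holds. There are at most $1+T/h$ intervals, and $(1+T/h)\bar a=o(R)$ by
\eqref{par}. So if \eqref{flow} holds on all of them, then $\|u\|_\infty\leq3M/4$ on $[0,T]$. The
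exceptional probability is at most $C_p(1+T/h)R^dM^{-\kappa p}$. As $p$ is arbitrary, \eqref{goal}
follows.
\end{proof}

\section{Stochastic Burgers and Ginzburg--Landau equations in any dimension}

Lastly, we show that cubic damping rules out the blow-up of Theorem \ref{main}. Here an
exponential integral takes the place of the energy.

\begin{theorem}\label{GL}
Let $d\geq1$, $c_1\in\mR$, $c_2>0$, and assume {\bf (H)}. Then \eqref{glob} holds for every
$u_0\in\mH^\infty$.
\end{theorem}

\begin{proof}
Let $\rho:=(1+|u|^2)^{1/2}$. As a function of $u$ it is convex, and its gradient and Hessian are
bounded by one. By It\^o's formula and integration by parts, the drift of $\int e^\rho\dif x$ is at
most
$$
\int_{\mT^d}e^\rho\Big(-\nu|\nabla\rho|^2-u\cdot\nabla\rho+\frac{c_1|u|^2-c_2|u|^4}\rho
+\|\sigma(x,u)\|_{l^2}^2\Big)\dif x.
$$
The sum of the first two terms in the bracket is at most $|u|^2/(4\nu)$. So the integrand is at most
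$e^\rho(C\rho^2-c_2\rho^3)$, which is bounded above by a constant. Localization and Fatou's lemma give
$$
\mE\Big(1_{\{t<T^*\}}\int_{\mT^d}e^{|u(t,x)|}\dif x\Big)\leq C(1+t).
$$
This implies \eqref{crit}, and hence \eqref{glob}.
\end{proof}

\end{document}
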